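# Beyond the saddle point: Gaussian primordial perturbations from trans-Planckian dispersion in Lorentzian quantum cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract**

In Lorentzian quantum cosmology, tensor perturbations of a universe created from nothing are usually found to be inverse Gaussian. Modified dispersion relations have been argued to help only for flat or open universes, and only within the saddle-point approximation. We study the full lapse integral over $0<N<\infty$, with the Feynman prescription for the perturbations, for generalized Corley-Jacobson dispersion relations with $\omega\sim k^z$ at short distances. For closed, flat and open universes, the wave function has a Gaussian bound if and only if $z\ge3$. The bound is scale invariant and holds for all modes at once. All moments of a mode are finite if and only if $z\ge2$, and for flat and open universes they then approach their vacuum values with an explicit error in $\hbar$. We also revisit the tunneling saddle point of the closed universe. It is inverse Gaussian for $z\le3$, but for $z=4$ there is an open parameter range in which every mode is Gaussian.

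## 1 Introduction

The no-boundary and tunneling proposals [1,2] describe the creation of the universe from a geometry of zero size. In the Lorentzian path integral, both reduce to an integral over the lapse $N$ [3]. Feldbrugge, Lehners and Turok found that tensor perturbations at the contributing saddle point are inverse Gaussian [4,5], and a related problem affects the beginning of inflation [6].

Proposed remedies include new boundary terms [7,8] and signature change [9]. Matter backreaction can give a stable saddle point for transitions between universes of finite size [10]. In Hořava-Lifshitz gravity [11], the Wheeler-DeWitt equation has solutions with scale-invariant Gaussian perturbations near zero size [12].

Matsui, Mukohyama and Naruko asked whether a modified dispersion relation alone is enough [13], and Matsui extended the question to flat and open universes [14]. For the generalized Corley-Jacobson relation [15], they solved the ultraviolet limit of the case $z=3$ and studied other cases numerically. Ref. [14] concluded that the tunneling saddle remains inverse Gaussian, and that flat and open universes can be Gaussian at the saddle point but not beyond it.

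Closest to our approach is that of Yamada [16], who argued that the lapse should be kept real and the perturbations given a positive-frequency state. He carried this out for a conformally coupled scalar and expected similar suppression for other fields. For tensor modes the Gaussian width depends on $N$, and can degenerate on the integration contour. The outcome therefore depends on estimates that are uniform in $N$.

We derive these estimates in the model of Ref. [14]. For every spatial curvature, the lapse integral $G$ behaves as follows as a function of the mode amplitude $h_f$.

| Exponent | Behavior of $G$ | Moments of $h_f$ |
|---|---|---|
| $z=1$ (general relativity) | tail proportional to $1/\lvert h_f\rvert$ | variance diverges |
| $z=2$ | stretched-exponential bound, no Gaussian bound | all finite |
| $z\ge3$ | scale-invariant Gaussian bound | all finite |

Section 2 sets up the model. Section 3 treats the tunneling saddle point under the regularity condition of Refs. [13,14]. Section 4 derives the table and the semiclassical limit, and Section 5 concludes. The estimates on the mode function are proved in Appendix A.

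## 2 Lorentzian quantum cosmology

We set $M_{\rm Pl}=1$ and $\Lambda=3H^2>0$, and take
$$ds^2=-\frac{N^2}{q}dt^2+q\,(\Omega_{ij}+h_{ij})\,dx^idx^j .$$
The slices are compact, with volume $V_3$ and curvature $K\in\{1,0,-1\}$. The lapse is constant, and $q(0)=0$, $q(1)=q_f>0$. With $\tau=Nt$, the background and its action are [3,14]
$$q=H^2\tau^2-u\tau,\qquad u=H^2N-\frac{q_f}{N},\tag{1}$$
$$S_0=V_3\Big[\frac{H^4N^3}{4}+3N\Big(K-\frac{H^2q_f}{2}\Big)-\frac{3q_f^2}{4N}\Big],\qquad \frac{dS_0}{dN}=\frac{3V_3}{4}(u^2+4K).\tag{2}$$

A tensor mode with eigenvalue $\alpha>0$ has $k_{\rm phys}^2=\alpha/q$. Its dispersion relation is
$$\omega^2=k_{\rm phys}^2\sum_{j=0}^pb_j\Big(\frac{k_{\rm phys}^2}{M^2}\Big)^j,\qquad b_0=1,\quad b_p>0,\quad z=p+1 .\tag{3}$$
We require $\omega^2\ge0$ for real momenta, but intermediate coefficients may be negative. With $W(q)=q\omega^2$, the action is
$$S_2=\frac{V_3}{8}\int d\tau\,\big(q^2h_\tau^2-Wh^2\big).$$
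Let $P=dq/d\tau$, so that $P^2=u^2+4H^2q$, and let $Y=q^2h_\tau$. The equations of motion are
$$\frac{dh}{dq}=\frac{Y}{q^2P},\qquad \frac{dY}{dq}=-\frac{Wh}{P}.\tag{4}$$
For a solution whose initial boundary term vanishes,
$$\frac{i}{\hbar}S_2=iRx,\qquad R=\frac Yh\Big|_{q_f},\qquad x=\frac{V_3h_f^2}{8\hbar}.$$
The mode is Gaussian if ${\rm Im}\,R>0$ and inverse Gaussian if ${\rm Im}\,R<0$.

As in Ref. [14], we evaluate the perturbations on the background (1) and omit their backreaction and functional determinant. For a finite set of modes $k$, the wave function is then
$$G=\sqrt{\frac{3iV_3}{4\pi\hbar}}\;I,\qquad I=\int_0^\infty\frac{dN}{\sqrt N}\exp\Big(\frac{iS_0}{\hbar}+i\sum_kR_kx_k\Big).\tag{5}$$

We use two tools. The first is the flux $J={\rm Im}(\bar hY)=|h|^2\,{\rm Im}(Y/h)$. For real $q>0$, Eq. (4) gives
$$\frac{dJ}{dq}=\Big(\frac{|Y|^2}{q^2}+W|h|^2\Big)\frac{{\rm Im}\,P}{|P|^2}.\tag{6}$$

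The second is the Liouville-Green construction [17]. Define
$$Z=q\sqrt W,\qquad d\theta=\frac{\sqrt W\,dq}{qP},\qquad \eta=\tfrac12(\ln Z)_\theta,\qquad U=\eta_\theta+\eta^2 .$$
Then $Y=Zh_\theta$, and $\chi=\sqrt Z\,h$ obeys $\chi_{\theta\theta}+\chi=U\chi$. Consider a path from $q=0$ along which ${\rm Im}\,\theta$ decreases and ${\cal V}=\int|U\,d\theta|$ is finite. The Volterra equation
$$g(\theta)=\frac1{2i}\int^\theta\big(1-e^{2i(\theta'-\theta)}\big)\,U\,(1+g)\,d\theta'\tag{7}$$
has kernel bounded by $|U|$. Iteration gives a solution of Eq. (4) with
$$h=Z^{-1/2}e^{i\theta}(1+g),\qquad \frac{Y}{Zh}=i-\eta+\frac{g_\theta}{1+g},\qquad |g|,\ |g_\theta|\le e^{\cal V}-1 .\tag{8}$$

## 3 Perturbations at the tunneling saddle point

Let $K=1$ and $H^2q_f>1$. The tunneling saddle is $N_T=(i+\sqrt{H^2q_f-1})/H^2$, where $u=2i$ and $P=2\sqrt{H^2q-1}$ with $P=-2i$ at $q=0$. For $0<t<1$, $q(t)$ lies in the lower half-plane. It leaves the origin in the direction
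$$\arg q=-\psi_0,\qquad \cos\psi_0=\frac1{H\sqrt{q_f}} .$$
Following Refs. [13,14], we select the solution whose boundary term at $t=0$ is finite.

For $p\ge1$ the origin is an irregular singular point, with $i\theta\simeq c\,q^{-p/2}$ and $c>0$. One solution decays throughout the sector $|\arg q|<\pi/p$, and one decays throughout $-3\pi/p<\arg q<-\pi/p$ [17]. The regularity condition selects according to the sector that contains $-\psi_0$.

### 3.1 Inverse Gaussian perturbations

Suppose that $p\le2$, or that $H\sqrt{q_f}\cos(\pi/p)<1$. For $p\geq1$ this gives $\psi_0<\pi/p$, so the regular solution also decays along positive $q$. For $p=0$ it behaves as $q^{(\sqrt{1+\alpha}-1)/2}$ in every direction. In both cases $J\to0$ as $q\to0^+$.

On $0<q<H^{-2}$ we have ${\rm Im}\,P<0$, so Eq. (6) makes $J$ strictly negative. The point $q=H^{-2}$ is regular in $\tau$, and beyond it $J$ is constant. Hence ${\rm Im}\,R<0$.

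Thus, under the stated condition, **every mode is inverse Gaussian for every dispersion relation (3)**. This extends the argument of Refs. [4,5] and proves the behavior reported in Refs. [13,14] for all $z\le3$, without an ultraviolet approximation.

### 3.2 Gaussian perturbations for $z=4$

The conclusion can fail in the second sector. Fix $p=3$ and $b_1,b_2,b_3$. We show that **there is $m_0>0$ such that, for $M/H<m_0$ and $H^2q_f>4$, every tensor mode is Gaussian at $N_T$.**

Put $q=\alpha\,b_3^{1/4}H^{-1/2}M^{-3/2}\,y$. After a positive rescaling of $Y$, Eq. (4) keeps its form in $y$, with
$$P=2\sqrt{y-\hat K},\qquad W=y^{-3}+c_2y^{-2}+c_1y^{-1}+c_0,$$
$$\hat K=\frac{(M/H)^{3/2}}{b_3^{1/4}\,\alpha},\qquad c_j=\frac{b_j}{b_3^{(j+1)/4}}\Big(\frac MH\Big)^{(3-j)/2}.$$
On the three-sphere $\alpha\ge8$. These four parameters therefore tend to zero with $M/H$, uniformly over all modes.

Since $\pi/3<\psi_0<\pi/2$, the regular solution is the one that decays on the ray $\arg y=-2\pi/3$. On this ray, for $|y|\le1$, we have $\arg P\in[-\pi/2,-\pi/3]$ and $\arg\sqrt W=\pi+o(1)$. Thus $\arg d\theta$ lies in $[4\pi/3,3\pi/2]$ up to $o(1)$, and ${\rm Im}\,\theta$ decreases outward. Also $|y-\hat K|\ge|y|$, which gives $|U\,d\theta|\le C|y|^{1/2}d|y|$ uniformly.

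By dominated convergence in the iteration of Eq. (7), the solution at $y=e^{-2\pi i/3}$ converges to that of the problem with $\hat K=c_j=0$. The convergence extends along the unit circle to $y=1$, since the equation is regular there.

In the limiting problem, $\theta=-\zeta$ with $\zeta=y^{-2}/4$, and
$$h_{\zeta\zeta}+\frac{h_\zeta}{4\zeta}+h=0 .$$
The ray is $\arg\zeta=4\pi/3$. With $\nu=3/8$, the solution that decays on it is
$$h=\zeta^\nu H^{(1)}_\nu(e^{-i\pi}\zeta)=\zeta^\nu\Big[2\cos(\pi\nu)\,H_\nu^{(1)}(\zeta)+e^{-i\pi\nu}H^{(2)}_\nu(\zeta)\Big],$$
by the Hankel connection formula [18, Eq. 10.11.3]. For real $\zeta>0$, we have $Y=-Zh_\zeta$, and the Hankel Wronskian shows that $J$ is a positive multiple of
$$1-4\cos^2\frac{3\pi}{8}=\sqrt2-1>0 .\tag{9}$$
Hence $J>0$ at $y=1$ for small $M/H$. Since $J$ is constant on $y>\hat K$, we obtain ${\rm Im}\,R>0$ at $q_f$.

The inverse Gaussian behavior found numerically for $p\ne2$ in Ref. [14] therefore does not hold for all parameters. The sign does depend on the complex time contour, however. Imposing regularity along positive $q$ would give the result of Section 3.1 for the same parameters. This is one reason to define the integral on real geometries.

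## 4 Trans-Planckian physics and the exact lapse integral

### 4.1 The regular solution for real lapse

For real $N$ the mode can oscillate infinitely often near $q=0$, so a prescription is needed. We use the Feynman prescription of field theory on a real background,
$$S_2\to\frac{V_3}{8}\int d\tau\,\big(e^{i\epsilon}q^2h_\tau^2-e^{-i\epsilon}Wh^2\big).\tag{10}$$
We require finite action and take $\epsilon\to0^+$ at fixed $N$. In Eq. (4) this replaces $P$ by $e^{i\epsilon}P$.

If $u>0$, the background has a second zero at $\tau=u/H^2$. Finite action must also hold there, and $Y$ and $hY$ then vanish at that point. The earlier interval decouples, and we set $h=0$ on it. No extension of Eq. (3) to negative $q$ is needed. For either sign of $u$, the mode thus evolves from $q=0$ to $q_f$ with
$$P=\sqrt{v^2+4H^2q},\qquad v=|u|,$$
and $R$ is a function $R(v)$.

Appendix A proves the following for $p\ge1$. There is $\delta>0$, depending only on $p$, such that $R$ continues holomorphically to $0\le\arg v<\delta$, with ${\rm Im}\,R>0$ there. Moreover:

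**(R1)** For $p\ge2$, ${\rm Im}\,R\ge\gamma\,\alpha^{3/2}$ in this sector, where $\gamma>0$ is independent of $v$, $\alpha$ and $q_f$. For $p=2$ and $b_1\ge0$, one may take $\gamma=\sqrt{b_2}/M^2$.

**(R2)** For fixed $\alpha$ and $q_f$, $R$ is Lipschitz on $v\ge0$.

**(R3)** For $p=1$, ${\rm Im}\,R\ge c/(1+v)$ on $v\ge0$. For large $|v|$ in a sector around the positive axis, $R$ is holomorphic and, with $\beta=b_1\alpha^2/M^2$,
$$R=-2\beta\,\frac{\ln v}{v}+O(|v|^{-1}),\qquad R'=2\beta\,\frac{\ln v}{v^2}+O(|v|^{-2}).\tag{11}$$

For $p=0$, substitution in Eq. (4) verifies
$$R=-\frac{2\alpha q_f}{w+\sqrt{v^2-4\alpha}},\qquad w=\sqrt{v^2+4H^2q_f}.\tag{12}$$
Near $q=0$ this solution has $hY\propto q^{\sqrt{1-4\alpha e^{-2i\epsilon}/v^2}}$. Finite action therefore selects the positive root for $v>2\sqrt\alpha$, and $+i\sqrt{4\alpha-v^2}$ for $v<2\sqrt\alpha$.

### 4.2 A Gaussian bound for $z\ge3$

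Take $N_1$ large, and consider $|N|\ge N_1$ with $0\le\arg N\le\delta/3$. There $0\le\arg u<\delta$, so ${\rm Im}\,R_k\ge0$. Also ${\rm Im}\,S_0\ge c|N|^3\arg N$, so an arc of radius $L$ contributes $O(L^{-5/2})$ to Eq. (5).

The improper integral therefore converges. It equals the absolutely convergent integral over $(0,N_1]$ followed by the ray $N_1+e^{i\delta/3}\mathbb R_+$. The same holds for $p=0$, by Eq. (12).

For $p\ge2$, (R1) applies on this whole contour, and we obtain
$$\boxed{\;|G|\le C\exp\Big(-\frac{\gamma V_3}{8\hbar}\sum_k\alpha_k^{3/2}h_{f,k}^2\Big)\;}\tag{13}$$
for $K=1,0,-1$. Here $C$ depends on the background, $p$ and $\hbar$, but not on the amplitudes or on which modes are included. All correlation functions of any finite set of modes are finite.

For $p=2$, $b_1\ge0$ and $V_3=2\pi^2$, the exponent of one mode is
$$-\frac{\pi^2}{4\hbar}\,\frac{\alpha^{3/2}b_2^{1/2}}{M^2}\,h_f^2 .$$
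This is the Gaussian found in Ref. [14] for ultraviolet modes at a saddle point. It bounds the full integral for all wavelengths and all three curvatures.

The ultraviolet model $W\propto q^{-2}$ of Ref. [14] shows why the conclusions differ. There $Z$ is constant, $h=e^{i\theta}$ is exact, and $R=iZ$ for all real $N$. So $G$ is exactly the background amplitude times $e^{-Zx}$, even for the closed universe. The opposite sign appears when regularity is imposed afresh at complex $N$. That step changes the solution, and does not give the analytic continuation of the real-lapse integrand.

The bound extends to inflation from $q_i>0$ when $p=2$ and $b_1\ge0$. Start each mode in its instantaneous ground state, $Y/h=iZ(q_i)$. For $N\ge(\sqrt{q_i}+\sqrt{q_f})/H$ the background reaches zero, and (R1) applies with $v=|dq/d\tau|$ at the last zero. For smaller $N$, $q$ is positive and has at most one minimum. Equation (A6) below then gives ${\rm Im}\,R\ge Z(0)^2/Z(q_i)$. The contour rotation is unchanged, so Eq. (13) holds with $\gamma\alpha_k^{3/2}$ replaced by $Z_k(0)^2/Z_k(q_i)$.

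### 4.3 Open and flat universe

We now take one mode with $p\ge1$, and compare the integral with its saddle-point value. Let $0<\hbar\le\hbar_0$ for any fixed $\hbar_0$. Changing variables to $u$ gives
$$I(x)=\int_{-\infty}^\infty f\,d\mu,\qquad f=e^{iR(|u|)x},\qquad d\mu=\frac{\sqrt N}{w}\,e^{iS_0/\hbar}du,$$
$$\frac{dS_0}{du}=\frac{3V_3N}{4w}\,(u^2+4K).$$
The flat universe has a cubic stationary point at $u=0$. The open universe has two simple ones at $u=\pm2$, and **both have the same $R$**. Put $v_s=2$ for $K=-1$, and $v_s=0$ otherwise.

Define a piecewise primitive of $d\mu$ by
$$E(u)=\begin{cases}\int_{-\infty}^ud\mu,&u<-v_s,\\[2pt] \int_0^ud\mu,&|u|<v_s,\\[2pt] -\int_u^\infty d\mu,&u>v_s.\end{cases}$$
One integration by parts gives $|E|\le C\hbar|u|^{-3/2}$ for $|u|\ge3$. For $|u|\le3$ we also use van der Corput's lemma [19]: an integral with smooth amplitude and phase $S_0/\hbar$ is $O(\hbar^{1/n})$ on intervals where the $n$th derivative of $S_0$, $n\ge2$, stays away from zero. The resulting bounds are:

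| $K$ | Bound on $\lvert E\rvert/C$ for $\lvert u\rvert\le3$ | $\Delta$ |
|---|---|---|
| $0$ | $\min(\hbar^{1/3},\ \hbar/u^2)$ | $\hbar^{2/3}$ |
| $-1$ | $\min(\hbar^{1/2},\ \hbar/\lvert\,\lvert u\rvert-2\rvert)$ | $\hbar(1+\lvert\ln\hbar\rvert)$ |
| $1$ | $\hbar$ | $\hbar$ |

In each case $\int|E|\,du\le C\Delta$.

The downward jumps of $E$ add up to $I(0)$. Integrating by parts therefore gives the identity
$$I(x)=I(0)\,e^{iR(v_s)x}-\int E\,\frac{df}{du}\,du .\tag{14}$$
For $p\ge2$, (R1) and (R2) bound the last term by $C\Delta\,x\,e^{-\gamma\alpha^{3/2}x}$.

For $p=1$, split the integral at $|u|=V\equiv V_0(1+x)^{2/3}$, with $V_0$ large. On $|u|\le V$ the same integration by parts applies. By (R2) and (R3), its remainder and endpoint terms are bounded by $C\Delta(1+x)e^{-cx/V}$.

Rotate the two tails to $u=\pm(V+se^{\pm i\delta'})$, with $s\ge0$ and $\delta'$ small. On both rays ${\rm Im}\,S_0\ge cs$. Equation (11) gives
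$$x\,|R(v)-R(V)|\le Cs\,xV^{-3/2}\le Cs\,V_0^{-3/2},$$
which is absorbed by $cs/2\hbar$. The tails are therefore at most $C\hbar\,e^{-cx/V}$.

Altogether, uniformly in $x\ge0$,
$$\big|I(x)-I(0)e^{iR(v_s)x}\big|\le C\Delta\,(1+x)\times\begin{cases}e^{-cx},&p\ge2,\\ e^{-cx^{1/3}},&p=1.\end{cases}\tag{15}$$
In particular, all moments are finite for $p=1$ and every $K$.

Stationary phase gives $|I(0)|\propto\hbar^{1/3}(1+o(1))$ for $K=0$. For $K=-1$, the two contributions have equal modulus and their actions differ by $4V_3/H^2$, so
$$|I(0)|\propto\hbar^{1/2}\Big|\cos\Big(\frac{2V_3}{\hbar H^2}-\frac\pi4\Big)\Big|+O(\hbar^{3/2}).$$
In the open case we let $\hbar\to0$ with this cosine bounded away from zero. Inserting Eq. (15) in the normalized distribution $|G|^2dh_f$, we find for every $n$
$$\boxed{\;\langle h_f^{2n}\rangle=(2n-1)!!\,\Big(\frac{2\hbar}{V_3\,{\rm Im}\,R(v_s)}\Big)^n\times\begin{cases}1+O(\hbar^{1/3}),&K=0,\\ 1+O(\hbar^{1/2}|\ln\hbar|),&K=-1.\end{cases}\;}\tag{16}$$
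The leading terms are the moments of the positive-frequency vacuum on the classical background. For $K=0$ this is the Bunch-Davies state of the modified dispersion relation. The Gaussian saddle-point result thus survives the lapse integration for all $z\ge2$.

### 4.4 Sharpness of the thresholds

**There is no Gaussian bound for $z=2$.** Suppose that $|I(x)|\le Ce^{-\lambda x}$ for some $\lambda>0$. Then
$${\cal L}(s)=\int_0^\infty e^{-isx}I(x)\,dx$$
is holomorphic for ${\rm Im}\,s<\lambda$.

By (R2) and the bound on $E$, cutting the $u$ integral at $|u|=V$ changes $I$ by $O((1+x)V^{-1/2})$. We may therefore exchange the integrals for ${\rm Im}\,s<0$, and get
$${\cal L}(s)=i\int_0^\infty\frac{m(v)\,dv}{R(v)-s},\qquad m(v)=\sum_{u=\pm v}\frac{\sqrt N}{w}\,e^{iS_0/\hbar}.\tag{17}$$
For $v>0$ the two terms in $m$ have different moduli, so $m(v)\ne0$. Integration by parts shows that the right side of Eq. (17) is holomorphic off the closure $\Gamma$ of the curve $R([0,\infty))$.

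By Eq. (11), ${\rm Re}\,R$ increases strictly to zero for large $v$. By (R3), any bounded range of $v$ has its image away from zero. We can thus choose a small rectangle around $s=0$, inside ${\rm Im}\,s<\lambda$, which $\Gamma$ meets in a single arc ending at $0$.

The complement of this arc in the rectangle is connected, so Eq. (17) holds throughout it. The left side is continuous across the arc. By the Sokhotski-Plemelj formula, the right side has a jump of modulus $2\pi|m/R'|\ne0$. This is a contradiction.

**The variance diverges for $z=1$.** For $v<2\sqrt\alpha$, Eq. (12) gives ${\rm Im}\,R\propto\sqrt{4\alpha-v^2}$. This range contributes $O(x^{-2})$ to $I$.

On the two remaining ranges, use $r=-R\in(0,r_0]$, where
$$w=\frac{\alpha q_f}{r}+\frac{(\alpha+H^2q_f)\,r}{\alpha q_f},\qquad r_0=\frac{\alpha q_f}{\sqrt{\alpha+H^2q_f}} .$$
On each range, $N=(w\pm v)/2H^2$ is smooth in $r$ up to $r_0$.

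For $u>0$, the amplitude is $O(r^{-3/2})$. For large $x$ the derivative of the phase has modulus at least $c(x+r^{-4})$. One integration by parts bounds this contribution by $O(x^{-5/8})$.

For $u<0$, we have $N=(r/\alpha)(1+O(r^2))$, and the contribution is
$$\int_0^{r_0}\frac{\phi(r)}{\sqrt{\alpha r}}\,e^{-i(A/r+rx)}\,dr,\qquad A=\frac{3V_3\alpha q_f^2}{4\hbar},$$
with $\phi$ smooth and $\phi(0)=1$. The stationary point $r_s=\sqrt{A/x}$ contributes a term of modulus $\sqrt{\pi/\alpha x}\,(1+o(1))$. Outside $[r_s/2,2r_s]$, integration by parts gives $O(x^{-3/4})$. Hence
$$|G|\simeq\sqrt{\frac6\alpha}\;\frac1{|h_f|}\qquad(|h_f|\to\infty).\tag{18}$$
In general relativity, the prescription (10) removes the exponential growth but leaves $\langle h_f^2\rangle$ infinite. The modified dispersion relation is therefore essential to Eqs. (13) and (16).

## 5 Conclusions and Discussions

We have analyzed the lapse integral of Ref. [14] beyond the saddle-point approximation, for the whole generalized Corley-Jacobson family. With the Feynman prescription, moments are finite exactly when $z\ge2$. A Gaussian bound holds exactly when $z\ge3$, a threshold that coincides with the critical exponent of Hořava-Lifshitz gravity. For flat and open universes with $z\ge2$, the moments reduce to those of the vacuum. Under the complex regularity condition of Refs. [13,14], the tunneling saddle is inverse Gaussian for $z\le3$ but can be Gaussian for $z=4$.

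These are statements about the model (5), with a quadratic action and without backreaction or the perturbation determinant. Nonlinear terms will change the tails at large $h_f$. The prescription (10) is also part of the definition. It differs from that of Ref. [5], where the contour passes above the cut in the lapse plane, so our results do not conflict with that calculation.

For the closed universe, Eq. (13) establishes normalizability and finite correlation functions. However, the error in Eq. (15) is not small compared with the tunneling amplitude, and we have not obtained an analogue of Eq. (16) in that case.

## Appendix A: Estimates for the regular solution

Let $p\ge1$. Equation (4) has the scaling property
$$R_\alpha(v,q_f)=\alpha^{3/2}R_1\big(v/\sqrt\alpha,\ q_f/\alpha\big),$$
so we may set $\alpha=1$. Write $\langle v\rangle=1+|v|$, $\varphi=\pi/(p+3)$ and $\delta=\varphi/8$. We allow $|\arg v|\le\delta$ and $0\le\epsilon\le\delta$, with $P=e^{i\epsilon}\sqrt{v^2+4H^2q}$. For $0\le\arg q\le\varphi$, $|P|$ is comparable to $(|v|^2+|q|)^{1/2}$.

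### A.1 Construction near $q=0$

Choose $\kappa\le1$ so small that $\arg\sqrt W$ differs from $-\frac p2\arg q$ by at most $\varphi/8$ for $|q|\le\kappa$. To reach a point $q$ with $0\le\arg q\le\varphi$, go outward along the ray $\arg q=\varphi$ and then clockwise along a circle.

On the ray, $\arg(\sqrt W/P)$ lies in $[-(2p+3)\varphi/4,\,-\varphi/4]$. On the circle it lies in $[-(2p+3)\varphi/4,\,\varphi/4]$. Since $(2p+3)\varphi/4<\pi/2$, ${\rm Im}\,\theta$ decreases along both pieces.

From the definition of $\eta$, we have $|\eta|+|q\,d\eta/dq|\le C\langle v\rangle|q|^{p/2}$, and therefore ${\cal V}\le C\langle v\rangle|q|^{p/2}$. Put
$$q_c=\kappa\,\langle v\rangle^{-2/p}.$$
For small enough $\kappa$, Eq. (8) gives a solution with
$$|g|,\ \Big|\frac Y{Zh}-i\Big|\le C\langle v\rangle|q|^{p/2}\le\frac12\qquad(|q|\le q_c).\tag{A1}$$
The iteration converges uniformly. This solution is thus holomorphic in $v$, and continuous at $v=0$ and $\epsilon=0$.

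For real $v$ and $\epsilon>0$, it decays exponentially along positive $q$ and has finite action. It is the only such solution up to a factor. Indeed, finite action means $\int(Z|h|^2+|Y|^2/Z)\,|d\theta|<\infty$. The constant Wronskian of two such solutions is then integrable over an infinite range of $\theta$, so it vanishes. We now set $\epsilon=0$.

### A.2 Lower bounds on ${\rm Im}\,R$

Normalize $h(q_c)=1$, and note that $Z(q_c)$ is comparable to $\langle v\rangle q_c$. For real $q\ge q_c$ we have $|P|\ge c\langle v\rangle$, and
$$h(q)=1+Y(q_c)\,D(q,q_c)-\int_{q_c}^qD(q,q')\,\frac{Wh}{P}\,dq',\qquad D(q,q')=\int_{q'}^q\frac{dq''}{q''^2P}.$$
Here $|D(q,q')|\le C/(q'|P(q')|)$. Since $W\le C(1+q^{-p})$,
$$\int_{q_c}^\infty\frac{W\,dq}{q|P|^2}\le C\big(q_c^{-p}\langle v\rangle^{-2}+1\big)\le C .$$
Gronwall's inequality gives
$$|h(q)|\le C\qquad\text{for all }q\ge q_c .\tag{A2}$$

For $0\le\arg v\le\delta$, Eq. (6) shows that $J$ is nondecreasing. So $J\ge Z(q_c)/2$ for $q\ge q_c$, $h$ has no zero, and $R$ is holomorphic. For $q_f\ge q_c$ we obtain
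$${\rm Im}\,R\ge c\,\langle v\rangle^{1-2/p}.\tag{A3}$$
For $q_f<q_c$, Eq. (A1) gives ${\rm Im}\,R\ge Z(q_f)/2$, which is bounded below when $p\ge2$. No constant so far depends on $q_f$, so scaling proves the first part of (R1).

From now on we fix $q_f$ and take $\kappa\le q_f$. Then Eq. (A3) also gives the lower bound in (R3).

### A.3 The Lipschitz bound and the case $p=1$

Let $\ell(q)=1+\ln(q/q_c)$. Integrating Eq. (4) with Eq. (A2) gives, on $[q_c,q_f]$,
$$|Y|\le C\langle v\rangle q_c\,\ell(q),\qquad |h(q_f)-h(q)|\le C\,\frac{q_c}{q}\,\ell(q).\tag{A4}$$
For real $v$ we also have $|h|\ge J/|Y|\ge c/\ell(q)$. Take $q$ to be a large fixed multiple of $q_c$, or $q_f$ if that is smaller. It follows that $|h(q_f)|\ge c$.

For two values of $v$, Eq. (4) implies
$$\frac d{dq}(h_1Y_2-h_2Y_1)=\Big(\frac1{P_1}-\frac1{P_2}\Big)\Big(\frac{Y_1Y_2}{q^2}+Wh_1h_2\Big).$$
Integrate along the path of Section A.1 to $q_c$, then along the real axis to $q_f$, and let $v_2\to v_1$. This yields
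$$h(q_f)^2\,R'(v)=\int\frac v{P^3}\Big(\frac{Y^2}{q^2}+Wh^2\Big)\,dq .\tag{A5}$$

On the complex part of the path, $|v/P^3|\le C\langle v\rangle^{-2}(q_c/|q|)^{3/2}$ and $|Y|\le C|Zh|$. In addition,
$$|h|^2\le C\,(|q|/q_c)^{p/2-1}\exp\big[-c\,(q_c/|q|)^{p/2}\big].$$
This decay justifies the limit and removes the boundary term at $q=0$. It bounds this part of the integral by $C\langle v\rangle^{-2}q_c^{1-p}\le Cq_c$.

On the real part, Eqs. (A2) and (A4) give the bound $Cq_c\,\ell(q_f)$. Both bounds are uniform in $v\ge0$, which proves (R2).

Now let $p=1$, and let $v_0$ be large and real. Hold $q_c$ fixed on the disc $|v-v_0|\le v_0\sin\delta$, which changes only the constants above. Then $h(q_f)$ is holomorphic and bounded on the disc, and has modulus at least $c$ at its center. By Cauchy's estimate it stays away from zero on a disc whose radius is a fixed fraction of $v_0$.

On that disc, use $W=\beta/q+O(1)$, $P=v(1+O(|v|^{-2}))$ and Eq. (A4). These give
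$$R=\frac{Y(q_c)}{h(q_f)}-\int_{q_c}^{q_f}\frac WP\,\frac{h}{h(q_f)}\,dq=-\frac\beta v\ln\frac1{q_c}+O(|v|^{-1}).$$
Since $q_c=\kappa(1+v_0)^{-2}$, this is the first formula in Eq. (11). Cauchy's estimate gives the second.

### A.4 The explicit constant for $p=2$

Let $\varrho=(Y-iZh)/(Y+iZh)$. Since $J>0$, we have $|\varrho|<1$. Equation (4) gives
$$d\varrho=-2i\varrho\,d\theta-\tfrac12(1-\varrho^2)\,d\ln Z .$$
For real $q$ and ${\rm Im}\,d\theta\le0$, it follows that $d\,{\rm artanh}|\varrho|\le\frac12|d\ln Z|$. Also ${\rm Im}(Y/h)\ge Z\,(1-|\varrho|)/(1+|\varrho|)$. If $\varrho$ vanishes initially, then
$${\rm Im}\,R\ge Z(q_f)\exp\Big(-\int|d\ln Z|\Big).\tag{A6}$$

For $p=2$ and $b_1\ge0$, restoring $\alpha$, the function
$$Z^2=\alpha q^2+\frac{b_1\alpha^2}{M^2}\,q+\frac{b_2\alpha^3}{M^4}$$
is increasing. By Eq. (A1), $\varrho\to0$ as $q\to0$. Equation (A6) then gives ${\rm Im}\,R\ge Z(0)=\sqrt{b_2}\,\alpha^{3/2}/M^2$, which completes (R1).
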